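\documentclass[oneside,leqno,a4paper]{amsart}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\esslim}{ess\,lim}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
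\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of strong initial traces]
{A short proof of the existence of strong initial traces
\\ for stochastic conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Erceg, Karlsen, Konatar, and Mitrovi\'c have shown that a bounded kinetic
solution of a stochastic scalar conservation law with an arbitrary $C^1$ flux
has a strong trace at $t=0$. We give a short, self-contained proof of their
theorem. To each interval of states we attach at most $d+1$ entropies, chosen
by orthonormalizing the components of the transport velocity on that interval.
The corresponding entropy identities can be inverted by an explicit Fourier
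multiplier, with a constant that depends only on the dimension, whether or not
the flux is degenerate. Summation over a fine partition of the state space then
shows that the weak trace is strong. The proof uses no blow-up, H-measures,
slicing, induction on the dimension, or stochastic Fubini theorem. Its main
tools are Plancherel's theorem and the It\^o isometry.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $u$ be a kinetic solution, with $\abs{u}\leq M$, of
\begin{equation}\label{eq:spde}
	du+\diver_x f(u)\,dt
	=\sum_{\ell\geq1}b_\ell(t,x,u)\,dW_\ell(t),
	\qquad
	(t,x)\in\Pi:=(0,T)\times\R^d.
\end{equation}
The equation is imposed in the open strip only, and the flux $f\in C^1$ is
arbitrary. Erceg, Karlsen, Konatar, and Mitrovi\'c \cite{EKKM} proved that $u$
attains an initial value in the strong sense. That is, there is a unique
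$\cF_0\otimes\cB(\R^d)$-measurable function $u_0$ such that, for all compact
$K\subset\R^d$,
\begin{equation}\label{eq:pathwise-trace}
	\esslim_{t\downarrow0}\int_K\abs{u(\omega,t,x)-u_0(\omega,x)}\,dx=0
\end{equation}
on an event of probability one, and
\begin{equation}\label{eq:mean-trace}
	\esslim_{t\downarrow0}\E\int_K\abs{u(t,x)-u_0(x)}\,dx=0.
\end{equation}
Here $\esslim_{t\downarrow0}$ denotes the limit as $t\downarrow0$ outside a
Lebesgue-null set of times. The purpose of this paper is to prove their theorem
by a direct estimate.

In the deterministic case, strong initial traces were obtained under
nondegeneracy conditions on the flux by Chen--Rascle \cite{CR} in one dimension
and by Vasseur \cite{V} in several. Vasseur combined the kinetic formulation of
Lions--Perthame--Tadmor \cite{LPT} with a blow-up and velocity averaging. Panov
\cite{P05,P07} removed the nondegeneracy condition; see also Kwon--Vasseur
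\cite{KV} for boundary traces in one dimension. Panov's proof applies his
version \cite{P94} of Tartar's H-measures \cite{T} to the blow-up sequence. On
intervals where the flux degenerates, it slices the equation and proceeds by
induction on $d$.

Kinetic solutions of \eqref{eq:spde} go back to Debussche--Vovelle \cite{DV10},
and strong boundary traces for nondegenerate fluxes are due to Frid et al.\
\cite{FLMNZ}. The proof of \eqref{eq:pathwise-trace} in \cite{EKKM}, the only
earlier one known to us, carries out Panov's scheme for each realization. Much
of its length comes from the need to keep the stochastic integrals meaningful
on all the slices that the induction may select.

We treat degenerate and nondegenerate fluxes by the same computation. Fix an
interval of states $I=(\alpha,\beta)$. Outside the set $\{u\in I\}$, all the
functions $\1_{\{\lambda<u\}}$ with $\lambda\in I$ coincide with
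$\1_{\{u\geq\beta\}}$. We expand the velocity $(1,f'(\lambda))$ on $I$ in an
orthonormal system of functions of $\lambda$, with coefficients
$A_0,\ldots,A_q\in\R^{d+1}$, and test the kinetic equation with a smooth dual
system. With $\nabla=\nabla_{(t,x)}$, the result is
\begin{equation}\label{eq:intro-system}
	A_j\cdot\nabla\1_{\{u\geq\beta\}}
	+\sum_{k=0}^qA_k\cdot\nabla e_{jk}(u)
	=\text{measure}+\text{noise},
	\qquad
	\abs{e_{jk}}\leq2\cdot\1_I,
\end{equation}
for $0\leq j\leq q$. The errors $e_{jk}(u)$ are differentiated in exactly the
directions in which $\1_{\{u\geq\beta\}}$ is controlled. Hence neither the
lengths of the vectors $A_j$ nor the dimension of their span affects the cost
of inverting the system. Near $t=0$, we find that $\1_{\{u\geq\beta\}}$ differs
in mean square from a time-independent function by at most a dimensional
constant times the size of $\{u\in I\}$. These sets are disjoint when $I$ runs
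through a partition of $[-M,M]$ into $n$ equal parts. It follows that $u$ is
within $O(n^{-1/2})$ of a time-independent function near $t=0$, and the theorem
is an easy consequence.

Several ingredients are borrowed. The construction of weak traces is standard
\cite{V,P05}, and its stochastic form follows \cite[Section~3]{EKKM}. The use
of time averages to obtain $\cF_0$-measurability and the passage from
\eqref{eq:pathwise-trace} to \eqref{eq:mean-trace} follow
\cite[Section~8]{EKKM}. Fourier analysis of the transport operator, often with
a damping term, is the usual route to averaging lemmas \cite{GLPS,BD,LPS}. In
particular, Debussche--Vovelle \cite{DV15} estimate the noise by the It\^o
isometry and the kinetic measure by a kernel bound. Extracting an elliptic
system from finitely many velocity moments is familiar in kinetic theory
\cite{K,DMS}, and the closeness of neighboring level sets of $u$ is exploited
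in \cite{P94,JP}. What we have not found elsewhere is the normalization leading
to \eqref{eq:intro-system}, and the resulting estimate with a constant
independent of $f$ and $I$. No result of the papers just cited is used in the
proof.

Section~\ref{sec:setting} contains the definitions and the statement of the
theorem. Weak traces are constructed in Section~\ref{sec:weak}, and the
estimate on one interval is proved in Section~\ref{sec:interval}. In
Section~\ref{sec:identification} we sum over the intervals and complete the
proof.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The stochastic kinetic setting}
\label{sec:setting}

\subsection{Noise and flux}

We work on a complete probability space $(\Omega,\cF,\Prob)$ with a complete,
right-continuous filtration $(\cF_t)_{t\geq0}$ and independent standard
$(\cF_t)$-Wiener processes $W_\ell$, $\ell\geq1$. The predictable sigma-field
is $\mathcal P$. We write $a:=f'$ and $G^2:=\sum_{\ell\geq1}b_\ell^2$.

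\begin{assumption}\label{ass:coeff}
The flux $f$ belongs to $C^1(\R;\R^d)$, the functions
$b_\ell:[0,T]\times\R^d\times\R\to\R$ are Borel measurable, and $G^2$ is
bounded on bounded sets.
\end{assumption}

\subsection{Kinetic solutions and the trace theorem}

Let $M>0$ and $L>M+1$ be fixed.

\begin{definition}[Kinetic measure]\label{def:measure}
A kinetic measure is a family $m=m(\omega)$ of nonnegative Radon measures on
$\Pi\times\R$ such that $\int\varphi\,dm$ is a random variable for each
$\varphi\in C_c(\Pi\times\R)$, and
$$
\E m\bigl((0,T)\times K\times[-R,R]\bigr)<\infty
\qquad\text{for all compact }K\subset\R^d\text{ and all }R>0.
$$
\end{definition}

\begin{definition}[Bounded kinetic solution]\label{def:solution}
Let $u:\Omega\times\Pi\to\R$ be $\mathcal P\otimes\cB(\R^d)$-measurable, with
$\abs{u}\leq M$ almost everywhere. We call $u$ a bounded kinetic solution of
\eqref{eq:spde} if there is a kinetic measure $m$ such that, for each
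$\varphi\in C_c^1(\Pi\times(-L,L))$, almost surely,
\begin{equation}\label{eq:kinetic}
\begin{aligned}
	&\int_\Pi\int_\R\1_{\{\lambda<u\}}
	\bigl(\partial_t\varphi+a(\lambda)\cdot\nabla_x\varphi\bigr)
	\,d\lambda\,dx\,dt
	=-\sum_{\ell\geq1}\int_0^T\int_{\R^d}
	b_\ell(t,x,u)\varphi(t,x,u)\,dx\,dW_\ell(t)
	\\
	&\qquad
	-\frac12\int_\Pi G^2(t,x,u)\partial_\lambda\varphi(t,x,u)\,dx\,dt
	+\int_{\Pi\times\R}\partial_\lambda\varphi\,dm.
\end{aligned}
\end{equation}
\end{definition}

After truncating $u$ and setting $m=0$ on a null event, we may assume that
$\abs{u}\leq M$ everywhere and that every $m(\omega)$ is finite on bounded
sets.

\begin{theorem}[Strong initial trace]\label{thm:main}
Under Assumption~\ref{ass:coeff}, let $u$ be a bounded kinetic solution of
\eqref{eq:spde}. There are an $\cF_0\otimes\cB(\R^d)$-measurable function
$u_0:\Omega\times\R^d\to[-M,M]$ and an event $\Omega_0$ of probability one
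such that \eqref{eq:pathwise-trace} holds for all $\omega\in\Omega_0$ and all
compact $K\subset\R^d$. Moreover, \eqref{eq:mean-trace} holds for all compact
$K\subset\R^d$. Either property determines $u_0$ almost everywhere on
$\Omega\times\R^d$.
\end{theorem}

The hypotheses in \cite{EKKM} are those above, together with bounds on the
derivatives of $b_\ell$ and predictability and support conditions on $m$. Thus
Theorem~\ref{thm:main} contains \cite[Theorem~2.4]{EKKM}.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The weak entropy traces}
\label{sec:weak}

We write $y=(t,x)$ and $\nabla=\nabla_y$. For $\rho\in C_c^1((-L,L))$, define
the entropy and its space--time flux by
$$
\eta_\rho(r):=\int_{-\infty}^r\rho(\lambda)\,d\lambda,
\qquad
\Phi_\rho(r):=\int_{-\infty}^r\rho(\lambda)\bigl(1,a(\lambda)\bigr)\,d\lambda.
$$
Put $g_\ell^\rho:=\rho(u)b_\ell(t,x,u)$, and define a stochastic integral
$\cI_\rho$ and a random signed measure $\mu_\rho$ on $\Pi$ by
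\begin{align*}
	\cI_\rho(\varphi)
	&:=\sum_{\ell\geq1}\int_0^T\int_{\R^d}g_\ell^\rho\varphi\,dx\,dW_\ell(t),
	\\
	\int_\Pi\varphi\,d\mu_\rho
	&:=\frac12\int_\Pi\varphi\,\rho'(u)G^2(t,x,u)\,dy
	-\int_{\Pi\times\R}\varphi\,\rho'(\lambda)\,dm.
\end{align*}
With the test function $\varphi(y)\rho(\lambda)$, the identity
\eqref{eq:kinetic} becomes
\begin{equation}\label{eq:entropy}
	\int_\Pi\Phi_\rho(u)\cdot\nabla\varphi\,dy
	+\int_\Pi\varphi\,d\mu_\rho+\cI_\rho(\varphi)=0
	\quad\text{almost surely, for each }\varphi\in C_c^1(\Pi).
\end{equation}
Let $\Lambda$ be the random measure
$\Lambda(B):=\abs{B}+m(B\times[-L,L])$ on $\Pi$. For each compact
$K\subset\R^d$, there is a deterministic constant $C=C(\rho,K)$ such that
\begin{equation}\label{eq:bounds}
	\sum_{\ell\geq1}\abs{g_\ell^\rho}^2\leq C
	\quad\text{and}\quad
	\abs{\mu_\rho}\leq C\Lambda
	\quad\text{on }(0,T)\times K,
	\qquad
	\E\Lambda\bigl((0,T)\times K\bigr)<\infty.
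\end{equation}

The following lemma extends \eqref{eq:entropy} up to $t=0$.

\begin{lemma}[Weak trace of an entropy]\label{lem:weak}
For each $\rho\in C_c^1((-L,L))$, there is an
$\cF_0\otimes\cB(\R^d)$-measurable function $\eta_\rho^0$, with values in
$\eta_\rho([-M,M])$, such that almost surely
\begin{equation}\label{eq:weak-trace}
	\esslim_{t\downarrow0}\int_{\R^d}\eta_\rho(u(t,x))\psi(x)\,dx
	=\int_{\R^d}\eta_\rho^0\psi\,dx
	\qquad\text{for all }\psi\in L^1(\R^d).
\end{equation}
For each real or complex $\varphi\in C_c^1([0,T)\times\R^d)$, almost surely,
\begin{equation}\label{eq:entropy-with-trace}
	\int_\Pi\Phi_\rho(u)\cdot\nabla\varphi\,dy
	+\int_{\R^d}\eta_\rho^0\,\varphi(0,x)\,dx
	+\int_\Pi\varphi\,d\mu_\rho+\cI_\rho(\varphi)=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi\in C_c^1(\R^d)$, let $M_\psi$ be the continuous martingale
$\sum_\ell\int_0^t\int g_\ell^\rho\psi\,dx\,dW_\ell$, and set
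$$
Y(t):=\int_0^t\int_{\R^d}\Phi_\rho(u)\cdot(0,\nabla_x\psi)\,dx\,ds
+\int_{(0,t]\times\R^d}\psi\,d\mu_\rho+M_\psi(t).
$$
Almost surely, $Y$ is bounded and $Y(t)\to0$ as $t\downarrow0$. Take
$\varphi=\theta(t)\psi(x)$ in \eqref{eq:entropy} and integrate by parts in $t$.
This gives, almost surely,
$$
\int_0^T\theta'(t)
\Bigl(\int_{\R^d}\eta_\rho(u(t,x))\psi(x)\,dx-Y(t)\Bigr)\,dt=0
$$
for all $\theta$ in a countable $C^1$-dense subset of $C_c^1((0,T))$. The
expression in parentheses is therefore constant almost everywhere, so the limit
in \eqref{eq:weak-trace} exists almost surely. Now let $\psi$ run through a
countable $L^1$-dense subset of $C_c^1(\R^d)$. Since $\eta_\rho(u)$ is bounded,
for almost every $\omega$ the limit exists for all $\psi\in L^1(\R^d)$, and it
equals $\int\eta^\omega\psi\,dx$ for some $\eta^\omega\in L^\infty(\R^d)$.

Let $Q_k(x)$ be the half-open dyadic cube of side $2^{-k}$ containing $x$, and
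define
$$
\eta_\rho^0(\omega,x):=\limsup_{k\to\infty}\,\limsup_{n\to\infty}\,
n\,2^{kd}\int_0^{1/n}\int_{Q_k(x)}\eta_\rho(u(\omega,t,x'))\,dx'\,dt.
$$
For a fixed cube, the $n$th average is $\cF_{1/n}$-measurable. Hence the inner
upper limit is measurable with respect to $\bigcap_n\cF_{1/n}=\cF_0$. There are
countably many cubes, so $\eta_\rho^0$ is $\cF_0\otimes\cB(\R^d)$-measurable.
For almost every $\omega$, the inner upper limit is the mean of $\eta^\omega$
over $Q_k(x)$. Lebesgue's differentiation theorem then gives
$\eta_\rho^0(\omega,\cdot)=\eta^\omega$ almost everywhere, which proves
\eqref{eq:weak-trace}.

Finally, let $\theta\in C^1(\R)$ be nondecreasing, with $\theta=0$ on
$(-\infty,1/2]$ and $\theta=1$ on $[1,\infty)$. Apply \eqref{eq:entropy} to
$\theta(nt)\varphi$ and let $n\to\infty$. By \eqref{eq:weak-trace} and the
uniform continuity of $\varphi$, the term containing $n\theta'(nt)$ tends
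almost surely to $\int\eta_\rho^0\varphi(0,x)\,dx$. The stochastic integral
converges in $L^2(\Omega)$ by the It\^o isometry and \eqref{eq:bounds}, and the
other terms converge by dominated convergence. This proves
\eqref{eq:entropy-with-trace}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Fourier estimate on one kinetic interval}
\label{sec:interval}

Throughout this section, $I=(\alpha,\beta)\subset(-L,L)$ is a fixed nonempty
interval.

\subsection{Entropies adapted to the interval}

The first lemma provides the structure announced in \eqref{eq:intro-system}.

\begin{lemma}[Adapted entropies]\label{lem:adapted}
There are an integer $0\leq q\leq d$, vectors $c_0,\ldots,c_q\in\R^d$, and
functions $\rho_0,\ldots,\rho_q\in C_c^1(I)$ with the following property. If
$A_0:=(1,c_0)$ and $A_j:=(0,c_j)$ for $1\leq j\leq q$, then
\begin{equation}\label{eq:adapted}
	\Phi_{\rho_j}(r)=\1_{\{r\geq\beta\}}A_j+\sum_{k=0}^qe_{jk}(r)A_k,
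	\qquad r\in\R,\quad 0\leq j\leq q,
\end{equation}
where the $e_{jk}$ are Borel functions with $\abs{e_{jk}}\leq2\cdot\1_I$.
\end{lemma}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the inner product of
$L^2(I,d\lambda/\abs{I})$. Choose an orthonormal basis
$\phi_0=1,\phi_1,\ldots,\phi_q$ of the span of $1,a_1,\ldots,a_d$ in this
space, and put $c_k:=\langle a,\phi_k\rangle\in\R^d$. Then
$$
\bigl(1,a(\lambda)\bigr)=\sum_{k=0}^q\phi_k(\lambda)A_k
\qquad\text{on }I.
$$
Approximate each $\phi_j$ in $L^2$ by a function $\psi_j\in C_c^1(I)$. The
matrix $(\langle\psi_j,\phi_k\rangle)$ is then as close to the identity as we
wish. Applying its inverse to $(\psi_0,\ldots,\psi_q)$, we may assume that
$$
\langle\psi_j,\phi_k\rangle=\delta_{jk},
\qquad
\langle\psi_j,\psi_j\rangle\leq4.
$$
With $\rho_j:=\psi_j/\abs{I}$, we have
$\Phi_{\rho_j}(r)=\sum_k\langle\1_{(\alpha,r)}\psi_j,\phi_k\rangle A_k$. The
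coefficient of $A_k$ equals $0$ for $r\leq\alpha$ and $\delta_{jk}$ for
$r\geq\beta$. For $r\in I$, its modulus is at most $2$ by the Cauchy--Schwarz
inequality.
\end{proof}

\subsection{The multipliers}

We use the Fourier transform
$\widehat w(\zeta)=\int e^{-\ii\zeta\cdot y}w(y)\,dy$, where
$\zeta=(\tau,\xi)\in\R\times\R^d$, and the same notation for measures and in
other dimensions. The total variation norm is $\norm{\cdot}_{\cM}$. For
$\kappa>0$ and $0\leq j\leq q$, set
$$
z_j:=\kappa\delta_{j0}+\ii A_j\cdot\zeta,
\qquad
D:=\sum_{j=0}^q\abs{z_j}^2=\kappa^2+\sum_{j=0}^q(A_j\cdot\zeta)^2,
\qquad
p_j:=\frac{\overline{z_j}}{D}.
$$
Thus $z_0=\kappa+\ii(\tau+c_0\cdot\xi)$, while $z_1,\ldots,z_q$ depend only on
$\xi$. Directly from the definitions,
\begin{equation}\label{eq:symbols}
	\sum_{j=0}^qp_jz_j=1,
	\qquad
	\abs{p_jz_k}\leq1,
	\qquad
	\int_\R\frac{d\tau}{\abs{z_0}^2}=\frac\pi\kappa.
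\end{equation}
We need two more properties, one for the initial term and one for the measure.

\begin{lemma}[Multiplier bounds]\label{lem:multipliers}
Let $S(\xi):=\bigl(\sum_{k=1}^q(c_k\cdot\xi)^2\bigr)^{1/2}$. For
$0\leq j\leq q$:
\begin{enumerate}[label=\textup{(\roman*)}]
	\item $\abs{z_0p_j-\delta_{j0}}\leq\min\{1,S(\xi)/\kappa\}$;
	\item $p_j=\widehat{\gamma_j}$ for a signed measure $\gamma_j$ on
	$\R^{d+1}$ with $\norm{\gamma_j}_{\cM}\leq2/\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $D=\abs{z_0}^2+S^2$. The left-hand side of (i) equals $S^2/D$ for
$j=0$ and $\abs{z_0}\abs{z_j}/D$ for $j\geq1$. Both are at most $S/\sqrt D$,
and $\sqrt D\geq\max\{S,\kappa\}$.

For (ii), let $\Gamma_s(w)=(4\pi s)^{-(q+1)/2}e^{-\abs{w}^2/(4s)}$, where
$w=(w_0,\ldots,w_q)\in\R^{q+1}$. Then $\norm{\Gamma_s}_{L^1}=1$ and
$\norm{\partial_j\Gamma_s}_{L^1}=(\pi s)^{-1/2}$. Consequently,
$$
B_j:=\int_0^\infty e^{-\kappa^2s}
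\bigl(\kappa\delta_{j0}\Gamma_s-\partial_j\Gamma_s\bigr)\,ds
\quad\text{satisfies}\quad
\norm{B_j}_{L^1}\leq\frac2\kappa,
\quad
\widehat{B_j}(\vartheta)
=\frac{\kappa\delta_{j0}-\ii\vartheta_j}{\kappa^2+\abs{\vartheta}^2}.
$$
Let $\gamma_j$ be the image of $B_j\,dw$ under $w\mapsto\sum_kw_kA_k$. Then
$\norm{\gamma_j}_{\cM}\leq2/\kappa$ and
$\widehat{\gamma_j}(\zeta)
=\widehat{B_j}(A_0\cdot\zeta,\ldots,A_q\cdot\zeta)=p_j(\zeta)$.
\end{proof}

\subsection{The estimate}

Fix real functions $\theta\in C_c^1([0,T))$ and $\psi\in C_c^1(\R^d)$ with
$\theta(0)=1$, and put $\chi(t,x):=\theta(t)\psi(x)$. For bounded measurable
$w:\Omega\times\Pi\to\R$, define the seminorm
\begin{equation}\label{eq:seminorm}
	[w]_\kappa
	:=\Bigl(2\kappa\,\E\int_\Pi e^{-2\kappa t}\chi^2w^2\,dy\Bigr)^{1/2}.
\end{equation}
For large $\kappa$, it measures $w$ in a layer of width $1/\kappa$ above $t=0$.

\begin{proposition}[Estimate on one interval]\label{prop:interval}
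There is a bounded measurable function $U_I(\omega,x)$, independent of $t$,
such that
$$
\bigl[\1_{\{u\geq\beta\}}-U_I\bigr]_\kappa
\leq2(d+1)^2\,\bigl[\1_I(u)\bigr]_\kappa+o(1)
\qquad\text{as }\kappa\to\infty.
$$
\end{proposition}

\begin{proof}
We use the objects of Lemma~\ref{lem:adapted} and take
$U_I:=\eta_{\rho_0}^0$. The constants $C$ below are deterministic and
independent of $\kappa$; they and the $o(1)$ terms may depend on $I$. Functions
and measures on $\Pi$ are extended by zero to $\R^{d+1}$, and $\norm{\cdot}_p$
is the norm of $L^p(\R^{d+1})$.

\smallskip
\emph{Step 1: the transformed system.}
Set
\begin{gather*}
	V:=e^{-\kappa t}\chi\,\1_{\{u\geq\beta\}},
	\qquad
	E_{jk}:=e^{-\kappa t}\chi\,e_{jk}(u),
	\qquad
	v_j:=\psi\,\eta_{\rho_j}^0,
	\\
	\nu_j:=e^{-\kappa t}
	\bigl(\chi\,\mu_{\rho_j}+\Phi_{\rho_j}(u)\cdot\nabla\chi\,dy\bigr).
\end{gather*}
For every $\omega$ and $\zeta$, define $N_j(\omega,\zeta)$ by the equation
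\begin{equation}\label{eq:system}
	z_j\widehat V+\sum_{k=0}^qz_k\widehat{E_{jk}}
	=\widehat{v_j}(\xi)+\widehat{\nu_j}+N_j.
\end{equation}
Then $N_j$ is measurable in $\omega$ and continuous in $\zeta$, hence jointly
measurable. The function
$\varphi_\zeta:=e^{-\kappa t-\ii\zeta\cdot y}\chi$ satisfies
$$
A_k\cdot\nabla\varphi_\zeta
=-z_k\varphi_\zeta+e^{-\kappa t-\ii\zeta\cdot y}A_k\cdot\nabla\chi.
$$
Therefore \eqref{eq:entropy-with-trace} and \eqref{eq:adapted} show that, for
each fixed $\zeta$,
\begin{equation}\label{eq:noise}
	N_j(\zeta)=\cI_{\rho_j}(\varphi_\zeta)
	\qquad\text{almost surely}.
\end{equation}
The null set may depend on $\zeta$. This is harmless, because \eqref{eq:noise}
will serve only to compute $\E\abs{N_j(\zeta)}^2$.

The function $V^{\mathrm{in}}:=\1_{\{t>0\}}e^{-\kappa t}v_0(x-tc_0)$ has
Fourier transform $\widehat{v_0}(\xi)/z_0$. Put $X:=V-V^{\mathrm{in}}$.
Multiplying \eqref{eq:system} by $p_j$, summing over $j$, and using
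\eqref{eq:symbols} and Lemma~\ref{lem:multipliers}(ii), we obtain
\begin{equation}\label{eq:decomposition}
	\widehat X=r_1+r_2+r_3+\widehat\sigma,
\end{equation}
where
$$
r_1:=-\sum_{j,k}p_jz_k\widehat{E_{jk}},
\quad
r_2:=\frac1{z_0}\sum_j(z_0p_j-\delta_{j0})\widehat{v_j},
\quad
r_3:=\sum_jp_jN_j,
\quad
\sigma:=\sum_j\gamma_j*\nu_j.
$$

\smallskip
\emph{Step 2: the four terms.}
Since $\abs{p_jz_k}\leq1$ and $\abs{e_{jk}}\leq2\cdot\1_I$, Plancherel's
theorem gives
\begin{equation}\label{eq:r1}
	(2\pi)^{-(d+1)/2}\norm{r_1}_2
	\leq\sum_{j,k}\norm{E_{jk}}_2
	\leq2(d+1)^2\norm{e^{-\kappa t}\chi\,\1_I(u)}_2.
\end{equation}

For the initial term, use Lemma~\ref{lem:multipliers}(i) and integrate in
$\tau$ by means of \eqref{eq:symbols}. The $v_j$ belong to
$L^2(\Omega\times\R^d)$ and do not depend on $\kappa$, so dominated convergence
yields
\begin{equation}\label{eq:r2}
	\kappa\,\E\norm{r_2}_2^2
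	\leq\pi\,\E\int_{\R^d}\min\{1,S(\xi)/\kappa\}^2
	\Bigl(\sum_j\abs{\widehat{v_j}(\xi)}\Bigr)^2d\xi
	\longrightarrow0.
\end{equation}

For the noise, \eqref{eq:noise} and the It\^o isometry give
$$
\E\abs{N_j(\tau,\xi)}^2
=\sum_{\ell\geq1}\E\int_0^Te^{-2\kappa t}
\Bigl|\int_{\R^d}e^{-\ii\xi\cdot x}\chi\,g_\ell^{\rho_j}\,dx\Bigr|^2dt.
$$
The right-hand side is independent of $\tau$. By Plancherel's theorem in $x$
and \eqref{eq:bounds}, its integral over $\xi$ is at most $C/\kappa$. Since
$\abs{p_j}\leq1/\abs{z_0}$, Tonelli's theorem and \eqref{eq:symbols} imply
\begin{equation}\label{eq:r3}
	\kappa\,\E\norm{r_3}_2^2
	\leq(d+1)\,\kappa\sum_j\int_{\R^d}\int_\R
	\frac{\E\abs{N_j}^2}{\abs{z_0}^2}\,d\tau\,d\xi
	\leq\frac C\kappa.
\end{equation}

For the measure, Lemma~\ref{lem:multipliers}(ii) and \eqref{eq:bounds} give
\begin{equation}\label{eq:sigma}
	\kappa\norm{\sigma}_{\cM}
	\leq2\sum_j\norm{\nu_j}_{\cM}
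	\leq CZ_\kappa,
	\qquad
	Z_\kappa:=\int_{(0,T)\times\supp\psi}e^{-\kappa t}\,d\Lambda,
\end{equation}
and $\E Z_\kappa\to0$ by dominated convergence.

\smallskip
\emph{Step 3: conclusion.}
By Step 2, for almost every $\omega$ there is $R\in L^2(\R^{d+1})$ with
$\widehat R=r_1+r_2+r_3$. By \eqref{eq:decomposition}, the function $X-R$ and
the finite measure $\sigma$ have the same Fourier transform. They are thus
equal as tempered distributions, and $\norm{X-R}_1=\norm{\sigma}_{\cM}$. Hence
$$
\norm{X}_2^2
=\int XR\,dy+\int X(X-R)\,dy
\leq\frac12\norm{X}_2^2+\frac12\norm{R}_2^2
+\norm{X}_\infty\norm{\sigma}_{\cM}.
$$
As $\norm{X}_\infty\leq C$, it follows from \eqref{eq:sigma} that
$2\kappa\norm{X}_2^2\leq2\kappa\norm{R}_2^2+CZ_\kappa$. Taking expectations and
square roots, and using \eqref{eq:r1}--\eqref{eq:r3}, we arrive at
$$
\bigl(2\kappa\,\E\norm{V-V^{\mathrm{in}}}_2^2\bigr)^{1/2}
\leq2(d+1)^2\,[\1_I(u)]_\kappa+o(1).
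$$
It remains to replace $V^{\mathrm{in}}$ by
$e^{-\kappa t}\chi U_I=e^{-\kappa t}\theta(t)v_0(x)$. The substitution
$t=s/\kappa$ gives
$$
\kappa\,\E\norm{V^{\mathrm{in}}-e^{-\kappa t}\chi U_I}_2^2
=\int_0^\infty e^{-2s}\,
\E\norm{v_0(\cdot-sc_0/\kappa)-\theta(s/\kappa)v_0}_{L^2(\R^d)}^2\,ds.
$$
This tends to zero by the continuity of translations in $L^2$ and dominated
convergence.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Identification of the trace}
\label{sec:identification}

Apply Lemma~\ref{lem:weak} with one function $\rho$ equal to $1$ on $[-M,M]$
and another equal to $2\lambda$ there. On $[-M,M]$, the corresponding entropies
are $r$ and $r^2$, up to additive constants. Thus $u$ and $u^2$ have bounded
$\cF_0\otimes\cB(\R^d)$-measurable weak traces, which we call $u_0$ and $w_0$,
and $\abs{u_0}\leq M$. Expanding the square, we see that there is an event
$\Omega_1$ of probability one on which
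\begin{equation}\label{eq:variance}
	\esslim_{t\downarrow0}\int_{\R^d}\phi\,\bigl(u(t,x)-U\bigr)^2\,dx
	=\int_{\R^d}\phi\,(w_0-u_0^2)\,dx+\int_{\R^d}\phi\,(u_0-U)^2\,dx
\end{equation}
for all $\phi\in L^1(\R^d)$ and $U\in L^\infty(\R^d)$. The choice
$U=u_0(\omega,\cdot)$ shows that $w_0\geq u_0^2$ almost everywhere.
Proposition~\ref{prop:interval} now forces equality.

\begin{lemma}[Vanishing of the variance]\label{lem:variance}
We have $w_0=u_0^2$ almost everywhere on $\Omega\times\R^d$.
\end{lemma}

\begin{proof}
Let $\chi=\theta\psi$ be as in \eqref{eq:seminorm}, and let $n\geq1$. Put
$\delta:=2M/n$, $\lambda_j:=-M+j\delta$, and
$I_j:=(\lambda_{j-1},\lambda_j)$ for $1\leq j\leq n$. Then
$$
\Bigl|u+M-\delta\sum_{j=1}^n\1_{\{u\geq\lambda_j\}}\Bigr|\leq\delta,
\qquad
\sum_{j=1}^n[\1_{I_j}(u)]_\kappa^2\leq[1]_\kappa^2,
$$
the second inequality because the intervals are disjoint. Set
$U:=-M+\delta\sum_{j=1}^nU_{I_j}$ and $C_d:=2(d+1)^2$. With $n$ fixed and
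$\kappa\to\infty$, Proposition~\ref{prop:interval} and the Cauchy--Schwarz
inequality give
$$
[u-U]_\kappa
\leq\delta\,[1]_\kappa+C_d\,\delta\sum_{j=1}^n[\1_{I_j}(u)]_\kappa+o(1)
\leq\delta\bigl(1+C_d\sqrt n\bigr)[1]_\kappa+o(1).
$$
The measures $2\kappa e^{-2\kappa t}\,dt$ concentrate at $t=0$. Hence
$[1]_\kappa\to\norm{\psi}_{L^2(\R^d)}$. For the same reason,
\eqref{eq:variance} with $\phi=\psi^2$ and dominated convergence in $\omega$
show that $[u-U]_\kappa^2$ has a limit, which is at least
$\E\int\psi^2(w_0-u_0^2)\,dx$. Consequently,
$$
0\leq\E\int_{\R^d}\psi^2(w_0-u_0^2)\,dx
\leq\frac{4M^2(1+C_d)^2}{n}\,\norm{\psi}_{L^2(\R^d)}^2.
$$
Since $n$ and $\psi$ are arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Omega_0$ be the set of $\omega\in\Omega_1$ for which
$w_0(\omega,\cdot)=u_0(\omega,\cdot)^2$ almost everywhere. By
Lemma~\ref{lem:variance}, $\Prob(\Omega_0)=1$. For $\omega\in\Omega_0$ and
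compact $K\subset\R^d$, take $\phi=\1_K$ and $U=u_0(\omega,\cdot)$ in
\eqref{eq:variance}. This gives essential convergence of $u(\omega,t,\cdot)$ to
$u_0(\omega,\cdot)$ in $L^2(K)$, and hence \eqref{eq:pathwise-trace}.

Next, let $F(\omega,t):=\int_K\abs{u(\omega,t,x)-u_0(\omega,x)}\,dx$ and
$F_\varepsilon^*(\omega):=\esssup_{0<t<\varepsilon}F(\omega,t)$. The function
$F_\varepsilon^*$ is measurable, being the limit of the norms
$\norm{F(\omega,\cdot)}_{L^p(0,\varepsilon)}$ as $p\to\infty$. It is bounded by
$2M\abs{K}$ and tends to zero almost surely as $\varepsilon\downarrow0$.
Fubini's theorem and dominated convergence give
$$
\esssup_{0<t<\varepsilon}\E F(t)\leq\E F_\varepsilon^*\longrightarrow0,
$$
which is \eqref{eq:mean-trace}.

If a jointly measurable $\widetilde u_0$ also satisfies
\eqref{eq:pathwise-trace} almost surely, or satisfies \eqref{eq:mean-trace},
then the triangle inequality gives $\int_K\abs{u_0-\widetilde u_0}\,dx=0$
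almost surely for each compact $K$. Thus $\widetilde u_0=u_0$ almost
everywhere.
\end{proof}

We close with a comment on the deterministic case.

\begin{remark}
The measure $m$ enters the proof only through the bound
$\abs{\mu_\rho}\leq C\Lambda$. The argument therefore applies unchanged to a
signed $m$ whose total variation satisfies Definition~\ref{def:measure}. For
$b_\ell=0$, it gives a proof of Panov's initial trace theorem \cite{P05} for
$C^1$ fluxes. Panov also allows fluxes that are merely continuous, which are
not treated here or in \cite{EKKM}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
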